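\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\spp}{\mathsf{p}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
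\renewcommand{\geq}{\geqslant}

\title{On the undecidability of blow-up for linear systems\\
switched by a finite Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let ${(X_t)}_{t\geq0}$ solve $\dot X_t=A_{I_t}X_t$, where $I$ is an irreducible
continuous-time Markov chain on a finite set. We prove that no algorithm decides,
from the matrices and the jump rates, whether $\|X_t\|$ tends to infinity, or
whether the top Lyapunov exponent is positive. This holds for rational Hurwitz
matrices of size $30$ and a fixed number of states. The proof turns a
deterministic switched system into a random one for which $\log\|X_t\|$ is, up to
a bounded term, an explicit submartingale. Its drift measures the zeros of a
complex affine function in a simplex. We give applications to products of
invertible random matrices and to the uniqueness of invariant measures.
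\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 93E15; 37H15; 60J27; 03D35}

\section{Introduction}

This paper has two purposes. The first is to show that there is no effective
criterion for the blow-up of a linear differential equation switched by a finite
Markov chain. The second, which is the means to the first, is to build
irreducible systems of this kind, in arbitrarily large dimension, whose Lyapunov
exponent is known exactly.

Let ${(I_t)}_{t\geq 0}$ be an irreducible Markov chain on a finite set $E$, with
jump rates $q(s,s')$ and invariant law $\pi$. Given real $d\times d$ matrices
${(A_s)}_{s\in E}$, called the modes, consider
\begin{equation}\label{eq:system}
\dot X_t=A_{I_t}X_t .
\end{equation}
The pair $(X,I)$ is a piecewise deterministic Markov process \cite{Davis}, with
generator
\[
\cL f(x,s)=\langle A_sx,\nabla f(x,s)\rangle
+\sum_{s'\neq s}q(s,s')\bigl(f(x,s')-f(x,s)\bigr).
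\]
We call the system \emph{rational} if the rates and the entries of the modes are
rational. Write $X_t=\Phi_tX_0$. By the Furstenberg--Kesten theorem \cite{FK},
$t^{-1}\log\norm{\Phi_t}$ converges almost surely to the top Lyapunov exponent
\begin{equation}\label{eq:chi}
\chi=\inf_{t\in\N,\ t\geq1}\ \frac1t\,\E_\pi\log\norm{\Phi_t}.
\end{equation}

Mean square stability of \eqref{eq:system} is settled by linear algebra
\cite{FLJC}. The almost sure behavior is governed by the sign of $\chi$, and the
calculation of such constants is an old problem, stressed by Kingman
\cite{Kingman}. Already in the plane, $\chi$ may be positive although all the
modes are Hurwitz, that is, have only eigenvalues with negative real part
\cite{BLMZ,LMR}. The general criterion of \cite{BCD} rests on \eqref{eq:chi} and
involves a time horizon which is not known in advance. One may thus ask whether
the sign of $\chi$ can be found by any finite procedure.

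The closest results that we know are the following. In discrete time, Tsitsiklis
and Blondel \cite{TB} showed that the Lyapunov exponent of a pair of integer
matrices cannot be approximated by an algorithm. They use singular matrices and
ask whether some product vanishes, which never happens for the flows in
\eqref{eq:system}. For the \emph{worst case} over all switching signals,
boundedness and exponential growth are undecidable. This is due to Blondel and
Tsitsiklis \cite{BT} in discrete time and to Shevchenko, Liu and Liu \cite{SLL} in
continuous time. These results concern exceptional signals and do not determine
the growth along a typical one. Our main result answers the question for
\eqref{eq:system}.

\begin{thm}\label{thm:main}
There is a finite set $E$ such that, for rational systems \eqref{eq:system} on
$\R^{30}$ with state space $E$ and Hurwitz modes, each of the following properties
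is undecidable:
\begin{itemize}
\item $\chi>0$;
\item $\chi=0$;
\item $\norm{X_t}\to\infty$ almost surely, for every $X_0\neq0$.
\end{itemize}
\end{thm}

The theorem follows from a general construction which makes the worst case of one
system visible in the typical behavior of another. Its input is a family
$M_1,\dots,M_m$ of real $n\times n$ matrices and an integer $K\geq1$. Let
\[
\cS=\bigl\{e^{t_1M_{j_1}}\cdots e^{t_kM_{j_k}}\ :\ k\geq1,\ t_l\geq 0,\
1\leq j_l\leq m\bigr\}.
\]
Norms are Euclidean unless otherwise stated.

\begin{ass}\label{ass:input}
The eigenvalues of $M_1,\dots,M_m$ have nonpositive real parts, and either
$\norm{S}\leq K$ for all $S\in\cS$, or $\cS$ is unbounded.
\end{ass}

The next two examples satisfy this assumption, as we check in
Section~\ref{sec:examples}.

\begin{xpl}\label{ex:gain}
For $\mu\in[0,2]$, take $n=2$, $K=2$ and
\[
M_1(x,y)=(\mu y-x,\,0),\qquad M_2(x,y)=(0,\,x-y).
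\]
Then $\cS$ is bounded if and only if $\mu\leq1$.
\end{xpl}

\begin{xpl}\label{ex:automaton}
By an \emph{automaton} we mean four rational row-stochastic $7\times7$ matrices
$P_1,\dots,P_4$, a rational probability vector $p\in\R^7$ and a vector
$f\in\{0,1\}^7$. It \emph{accepts} the word $w=j_1\dots j_k$, $k\geq0$, if
$p^TP_wf>1/7$, where $P_w=P_{j_1}\cdots P_{j_k}$. Set $P_5=7fp^T$. Take $n=14$,
$K=27$ and, for $(x,y)\in\R^7\times\R^7$,
\[
M_j(x,y)=(P_jy-x,\,0)\quad(1\leq j\leq5),\qquad M_6(x,y)=(0,\,x-y).
\]
Then $\cS$ is bounded if and only if no word is accepted.
\end{xpl}

\begin{thm}\label{thm:construction}
To $(M_1,\dots,M_m,K)$ satisfying Assumption~\ref{ass:input} one can associate a
system \eqref{eq:system} on $\R^{2n+2}$, with Hurwitz modes and a state space
depending only on $n$ and $m$, such that:
\begin{itemize}
\item if $\cS$ is bounded, then $\chi=0$ and, from every starting point with
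$X_0\neq0$,
\[
\frac1t\log\norm{X_t}\xrightarrow[t\to\infty]{}0
\quad\text{and}\quad
\liminf_{t\to\infty}\norm{X_t}<\infty\qquad\text{a.s.;}
\]
\item if $\cS$ is unbounded, then there is $c>0$ such that $\chi\geq c$ and, from
every starting point with $X_0\neq0$,
\[
\liminf_{t\to\infty}\frac1t\log\norm{X_t}\geq c\qquad\text{a.s.}
\]
\end{itemize}
The modes have no common invariant subspace other than $\{0\}$ and $\R^{2n+2}$. If
the $M_j$ are rational, then the system is rational and an algorithm computes it
from $(M_1,\dots,M_m,K)$.
\end{thm}

\begin{rem}
The difficulty is to make $\chi$ exactly zero in the first case, since the
invariant law of the direction of $X$ is not known. We combine three ideas from
the literature. The first is that subharmonicity gives exact lower bounds for
Lyapunov exponents (Herman \cite{Herman}), the defect of harmonicity being carried
by zeros of holomorphic functions (see Deroin and Dujardin \cite{DD} for random
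products). The second is that Dirichlet laws are preserved by suitable random
moves towards the vertices of a simplex \cite{Sethuraman,HL}. The third is the
correction of a Lyapunov function by the solution of a Poisson equation
\cite{Kushner}, used for switched flows in \cite{BLMZ}.

Herman's argument averages over a circle of matrices, while we have finitely many
modes and exponential holding times. We replace this average by the factorization
\eqref{eq:factor} below. It lets one state of the chain run a flow that leaves the
simplex, at the price of an error term of known sign.
\end{rem}

Theorem~\ref{thm:construction} is proved in Section~\ref{sec:general}. In
Section~\ref{sec:examples}, Example~\ref{ex:gain} gives an analytic family whose
exponent vanishes on an interval and is positive beyond it, and
Example~\ref{ex:automaton} gives Theorem~\ref{thm:main}.
Section~\ref{sec:applications} contains the applications. Our systems always have
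$\chi\geq0$, and we do not know whether the strict inequality $\chi<0$ is
decidable. We also do not know whether two states would suffice in
Theorem~\ref{thm:main}; our set $E$ is very large.

\section{The general construction}\label{sec:general}

We work in $\C^{n+1}\simeq\R^{2n+2}$. Section~\ref{sec:potentials} introduces the
functions that will stand in for $\log\norm{\cdot}$, and Section~\ref{sec:modes}
defines the modes. In Section~\ref{sec:submart} we state the key lemma, which
provides the jump rates, and derive a submartingale from it. The two cases of
Theorem~\ref{thm:construction} are treated in Sections~\ref{sec:bounded}
and~\ref{sec:unbounded}. The key lemma is proved last, in Section~\ref{sec:rates}.

\subsection{Logarithmic potentials on a simplex}\label{sec:potentials}

Let $e_1,\dots,e_n$ be the canonical basis of $\C^n$ and let $N=2n$. Define
\[
v_k=2e_k,\quad v_{n+k}=\ii e_k\quad(1\leq k\leq n),
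\qquad v_0=-(v_1+\dots+v_N).
\]
These points are the vertices of a simplex $\Delta$ in $\C^n\simeq\R^N$. The
origin is its barycenter and lies in its interior, and
$\Delta\subset\{\norm z\leq3n\}$. Let $b_0,\dots,b_N$ be the barycentric
coordinates, that is, the real affine functions on $\C^n$ such that
$\sum_kb_k=1$ and $\sum_kb_k(z)v_k=z$. Integrals without a domain are taken with
respect to the uniform probability measure on $\Delta$. A \emph{polynomial} is a
real polynomial function on $\R^N$. We set
\[
\varphi=\frac{(b_0b_1\cdots b_N)^2}{\int(b_0b_1\cdots b_N)^2}.
\]
Both $\varphi$ and its gradient vanish on $\partial\Delta$.

We view a map $V:\C^n\to\C^n$ as a real vector field on $\R^N$. We write
$\partial_V$ for the derivative along $V$, and
\[
T_V\rho=\dv(\rho V),\qquad \Lambda_V=T_V^2+T_{\ii V}^2 .
\]
The field $\rho V$ \emph{has no flux} if its normal component vanishes on each
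facet of $\Delta$. In that case $\int\rho\,\partial_Vu=-\int u\,T_V\rho$ for
smooth $u$.

Write $\xi=(\xi_0,\xi')\in\C\times\C^n$ and $\hat z=(1,z)$, and let
$x\cdot y=\sum_k x_ky_k$ be the bilinear pairing. A vector $\xi$ defines the
complex affine function
\[
\ell_\xi(z)=\xi\cdot\hat z=\xi_0+\xi'\cdot z .
\]
A complex matrix $G$ of size $n+1$ defines a function $g_G$ and a holomorphic
vector field $W_G$ on $\C^n$ by
\begin{equation}\label{eq:proj}
G\hat z=g_G(z)\,\hat z+(0,W_G(z)).
\end{equation}
Explicitly, if $G=\left(\begin{smallmatrix}\alpha&u^T\\v&M\end{smallmatrix}\right)$,
then $g_G(z)=\alpha+u\cdot z$ and $W_G(z)=v+Mz-g_G(z)z$.

The \emph{potential} of a polynomial $\rho$, of any sign, is
\[
U_\rho(\xi)=\int\rho\,\log|\ell_\xi|\qquad(\xi\neq0).
\]

\begin{lem}\label{lem:potential}
Let $\rho$ be a polynomial.
\begin{enumerate}[label=(\alph*)]
\item The function $U_\rho$ is $\cC^1$ on $\C^{n+1}\setminus\{0\}$, and
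$U_\rho(\zeta\xi)=U_\rho(\xi)+\log|\zeta|\int\rho$ for $\zeta\in\C\setminus\{0\}$.
\item If $\rho W_G$ has no flux, then
\[
\frac{d}{dt}\Big|_{t=0}U_\rho\bigl(e^{tG^T}\xi\bigr)
=\int\rho\,\re g_G-U_{\dv(\rho W_G)}(\xi).
\]
\item Let $V$ be a holomorphic polynomial vector field. Then
$U_{\Lambda_V\varphi}$ is homogeneous of degree $0$ and nonnegative. It vanishes
at $\xi$ if $\ell_\xi$ has no zero in $\Delta$. It is positive at $\xi$ if
$\ell_\xi$ has a zero $z$ in the interior of $\Delta$ with $\xi'\cdot V(z)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\norm\xi=1$. If $\norm{\xi'}\leq1/(12n)$, then $|\ell_\xi|\geq1/4$ on
$\Delta$. Otherwise the image under $\ell_\xi$ of the uniform measure on $\Delta$
has a density on $\C$ bounded by a constant depending only on $n$. Hence
$\int|\ell_\xi|^{-3/2}$ is locally bounded in $\xi\neq0$.

For $\eta>0$ put $u_\eta(\xi,z)=\frac12\log(|\ell_\xi(z)|^2+\eta)$. For $\xi$ in a
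bounded set and $z\in\Delta$ with $\ell_\xi(z)\neq0$, we have
\[
\bigl|u_\eta-\log|\ell_\xi|\bigr|\leq2\eta^{1/4}|\ell_\xi|^{-1/2},
\qquad
\norm{\nabla_\xi u_\eta-\nabla_\xi\log|\ell_\xi|}
\leq\frac{C\eta}{|\ell_\xi|(|\ell_\xi|^2+\eta)}
\leq C\eta^{1/4}|\ell_\xi|^{-3/2}.
\]
So the smooth functions $\xi\mapsto\int\rho\,u_\eta$ converge to $U_\rho$ as
$\eta\to0$, and they and their gradients converge locally uniformly. This gives
(a), the scaling identity being clear.

By \eqref{eq:proj}, $\ell_{G^T\xi}=g_G\,\ell_\xi+\partial_{W_G}\ell_\xi$.
Therefore
\[
\frac{d}{dt}\Big|_{t=0}u_\eta\bigl(e^{tG^T}\xi,\cdot\bigr)
=\frac{|\ell_\xi|^2}{|\ell_\xi|^2+\eta}\,\re g_G+\partial_{W_G}u_\eta .
\]
To get (b), multiply by $\rho$, integrate by parts and let $\eta\to0$.

For (c), let $Z=\sum_kV_k\,\partial/\partial z_k$. Then $\partial_V=Z+\bar Z$ and
$\partial_{\ii V}=\ii(Z-\bar Z)$. Since $V$ is holomorphic, $Z$ and $\bar Z$
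commute, so $\partial_V^2+\partial_{\ii V}^2=4Z\bar Z$. Two integrations by parts,
without boundary terms, give $\int\Lambda_V\varphi=0$ and
\begin{equation}\label{eq:jensen}
U_{\Lambda_V\varphi}(\xi)=\lim_{\eta\to0}\int\varphi\cdot4Z\bar Zu_\eta
=\lim_{\eta\to0}\int2\varphi\,|\xi'\cdot V|^2\,
\frac{\eta}{(|\ell_\xi|^2+\eta)^2}.
\end{equation}
Homogeneity follows from (a). The limit is nonnegative, and it is zero if
$\ell_\xi$ does not vanish on $\Delta$. In the last case of (c), $\xi'\neq0$ and
$\varphi|\xi'\cdot V|^2$ is bounded below near $z$. Take $w=\ell_\xi$ as one of
$n$ complex affine coordinates. The integral of $\eta(|w|^2+\eta)^{-2}$ over any
disc centered at $0$ tends to the same positive constant, so the limit in
\eqref{eq:jensen} is positive.
\end{proof}

\subsection{The modes}\label{sec:modes}

Let $\varepsilon>0$ be a small rational number, to be fixed in \eqref{eq:eps}, and
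set
\[
\omega=\varepsilon+\ii,\qquad L=2N+4 .
\]
The state space is $E=E_0\cup E_1$, where
\[
E_0=\{a\in\N^{N+1}:\ |a|=a_0+\dots+a_N\leq L\},\qquad
E_1=\{\sr,\spp_1,\dots,\spp_n,\sm_1,\dots,\sm_m\}.
\]
To each state $s$ we attach a complex matrix $G_s$, and we write $g_s$ and $W_s$
for $g_{G_s}$ and $W_{G_s}$.

The states of $E_0$ move points towards the vertices of $\Delta$. For $a\neq0$, let
$k(a)$ be the first index such that $a_{k(a)}>0$. Set
\[
G_0=0,\qquad
G_a=\begin{pmatrix}0&0\\v_{k(a)}&-\Id\end{pmatrix}\quad(a\neq0).
\]
Thus $W_0=0$ and $W_a=D_{k(a)}$, where $D_k(z)=v_k-z$.

The set $E_1$ consists of a radial state, $n$ projective states and one state for
each input matrix:
\[
G_\sr=\omega\begin{pmatrix}0&0\\0&-\Id\end{pmatrix},\qquad
G_{\spp_k}=\omega\begin{pmatrix}0&\varepsilon^2e_k^T\\0&-\Id\end{pmatrix},\qquad
G_{\sm_j}=\begin{pmatrix}0&0\\0&-\ii\,\Id+\varepsilon M_j\end{pmatrix}.
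\]
For $s\in E_1$ we can write
\begin{equation}\label{eq:V}
W_s=\omega V_s,\qquad V_s(z)=-z+R_s(z,z),
\end{equation}
where $R_s$ is affine in each of its two arguments:
\[
R_\sr=0,\qquad R_{\spp_k}(z,w)=-\varepsilon^2z_kw,\qquad
R_{\sm_j}(z,w)=\frac\varepsilon\omega\,(z+M_jz).
\]
Since $0$ is interior to $\Delta$, we can find, effectively if the $M_j$ are
rational, a rational $\varepsilon$ such that
\begin{equation}\label{eq:eps}
0<\varepsilon<\frac1{6nK}
\quad\text{and}\quad
R_s(v_k,v_l)\in\Delta\quad\text{for all }s\in E_1,\ 0\leq k,l\leq N.
\end{equation}

The modes of the random system are
\begin{equation}\label{eq:modes}
A_s=G_s^T-\gamma\,\Id ,
\end{equation}
seen as real matrices of size $2n+2$, for a constant $\gamma>0$ chosen in
Section~\ref{sec:submart}. Each $G_s$ is block triangular. Its eigenvalues are
among $0$, $-1$, $-\omega$ and the eigenvalues of the matrices
$-\ii\,\Id+\varepsilon M_j$. All of them have nonpositive real part, so the modes
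are Hurwitz.

\begin{lem}\label{lem:irreducible}
A nonzero real subspace $H$ of $\C^{n+1}$ that is invariant under all the $A_s$ is
equal to $\C^{n+1}$.
\end{lem}

\begin{proof}
Real linear combinations of the differences $A_a-A_{a'}$, with
$a,a'\in E_0\setminus\{0\}$, give all the maps $\xi\mapsto(v\cdot\xi',0)$,
$v\in\C^n$. The difference $A_{\spp_k}-A_\sr$ is the map
$\xi\mapsto(0,\omega\varepsilon^2\xi_0e_k)$. Using a map of the second kind if
necessary, we find $\xi\in H$ with $\xi'\neq0$. The maps of the first kind then
give $\C\times\{0\}\subset H$, and those of the second kind give
$\{0\}\times\C^n\subset H$.
\end{proof}

\subsection{An explicit submartingale}\label{sec:submart}

The jump rates come from the following lemma, proved in Section~\ref{sec:rates}.

\begin{lem}\label{lem:key}
There are irreducible jump rates $q$ on $E$, polynomials ${(\rho_s)}_{s\in E}$ and
a constant $\kappa>0$ with the following properties.
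\begin{enumerate}[label=(\roman*)]
\item For every $s$, $\int\rho_s=1$ and $\rho_sW_s$ has no flux.
\item For every $s$,
\begin{equation}\label{eq:balance}
\sum_{s'\neq s}q(s,s')(\rho_{s'}-\rho_s)-\dv(\rho_sW_s)=
\begin{cases}
0&\text{if }s\in E_0,\\
\kappa^{-1}\Lambda_{V_s}\varphi&\text{if }s\in E_1.
\end{cases}
\end{equation}
\item The numbers $c_s=\int\rho_s\re g_s$ are nonnegative and not all zero.
\end{enumerate}
If the $M_j$ are rational, then the rates and the $c_s$ are rational and can be
computed.
\end{lem}

In \eqref{eq:modes} we take
\[
\gamma=\sum_{s\in E}\pi(s)c_s>0 .
\]
For rational input this is a computable rational number, so the whole system is
rational and computable. The function $s\mapsto\gamma-c_s$ has mean zero under
$\pi$. Hence the Poisson equation
\begin{equation}\label{eq:poisson}
\sum_{s'\neq s}q(s,s')\bigl(h(s')-h(s)\bigr)=\gamma-c_s
\end{equation}
has a solution $h$. For $\xi\neq0$ define
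\[
F(\xi,s)=U_{\rho_s}(\xi)+h(s),\qquad
J(\xi,s)=\begin{cases}
0&\text{if }s\in E_0,\\
\kappa^{-1}U_{\Lambda_{V_s}\varphi}(\xi)&\text{if }s\in E_1 .
\end{cases}
\]
By Lemma~\ref{lem:potential}, $F$ is $\cC^1$ in $\xi$, $J$ is continuous and
homogeneous of degree $0$, and for some constant $C$,
\begin{equation}\label{eq:bounds}
\bigl|F(\xi,s)-\log\norm\xi\bigr|\leq C,\qquad0\leq J\leq C.
\end{equation}
Let us apply the generator. Parts (a) and (b) of Lemma~\ref{lem:potential} and
equation \eqref{eq:poisson} give
\[
\cL F(\xi,s)=c_s-\gamma-U_{\dv(\rho_sW_s)}(\xi)
+\sum_{s'\neq s}q(s,s')\bigl(U_{\rho_{s'}}(\xi)-U_{\rho_s}(\xi)\bigr)
+\gamma-c_s .
\]
Since $U_\rho$ is linear in $\rho$, \eqref{eq:balance} shows that $\cL F=J$. By
Dynkin's formula, for $X_0\neq0$,
\begin{equation}\label{eq:dynkin}
F(X_t,I_t)=F(X_0,I_0)+\int_0^tJ(X_\tau,I_\tau)\,d\tau+\mathcal M_t ,
\end{equation}
where $\mathcal M$ is a local martingale. The function $t\mapsto\log\norm{X_t}$ is
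Lipschitz with a deterministic constant. With \eqref{eq:bounds}, this gives
$|\mathcal M_t-\mathcal M_\tau|\leq C'(1+|t-\tau|)$. So $\mathcal M$ is a
martingale with bounded increments over unit times, and $\mathcal M_t/t\to0$ almost
surely. We conclude that
\begin{equation}\label{eq:growth}
\frac1t\log\norm{X_t}-\frac1t\int_0^tJ(X_\tau,I_\tau)\,d\tau
\xrightarrow[t\to\infty]{\text{a.s.}}0 .
\end{equation}
It remains to see whether the process visits the region where $J>0$.

\subsection{Bounded products: zero exponent}\label{sec:bounded}

Suppose that $\norm S\leq K$ for all $S\in\cS$. Then
$|z|_*=\sup_{S\in\cS}\norm{Sz}$ is a norm on the complex space $\C^n$. It satisfies
$\norm z\leq|z|_*\leq K\norm z$ and $|e^{tM_j}z|_*\leq|z|_*$ for $t\geq0$. For the
ball $B=\{|z|_*\leq3nK\}$ we have
\[
\Delta\subset\{\norm z\leq3n\}\subset B\subset\{\norm z\leq3nK\}.
\]

\begin{lem}\label{lem:ball}
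Let $\Pi$ be a product of matrices $e^{tG_s}$ with $t\geq0$ and $s\in E$. For every
$z\in B$ there are $\zeta\in\C\setminus\{0\}$ and $w\in B$ such that
$\Pi\hat z=\zeta\hat w$.
\end{lem}

\begin{proof}
If $z(t)$ solves $\dot z=W_s(z)$, then by \eqref{eq:proj}
\[
e^{tG_s}\,\widehat{z(0)}
=\exp\Bigl(\int_0^tg_s(z(\tau))\,d\tau\Bigr)\,\widehat{z(t)} .
\]
So it is enough to show that $B$ is forward invariant under each field $W_s$. For
the fields $D_k$ this follows from the convexity of $B$. The flow of $W_{\sm_j}$ is
$e^{-\ii t}e^{\varepsilon tM_j}$, which does not increase $|\cdot|_*$, and the flow
of $W_\sr$ is the multiplication by $e^{-\omega t}$.

Finally $W_{\spp_k}(z)=-\omega(1+\varepsilon^2z_k)z$, so a trajectory stays on the
complex line through $0$ and its starting point. By \eqref{eq:eps}, for $z\in B$,
\[
\re\bigl(\omega(1+\varepsilon^2z_k)\bigr)
\geq\varepsilon-2\varepsilon^2\cdot3nK>0 .
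\]
Hence $|z|_*$ does not increase along a trajectory started in $B$.
\end{proof}

We have $\Phi_t=e^{-\gamma t}\Pi_t^T$, where $\Pi_t$ is a product as in
Lemma~\ref{lem:ball}. Let $X^\circ_t=\Phi_t\hat0$ be the solution started from
$\hat 0=(1,0)$. For $z\in B$, the lemma gives
\[
\ell_{X^\circ_t}(z)=e^{-\gamma t}(\Pi_t\hat z)_0\neq0 .
\]
Since $\Delta\subset B$, Lemma~\ref{lem:potential}(c) shows that
$J(X^\circ_t,I_t)=0$ for all $t$. By \eqref{eq:growth},
$t^{-1}\log\norm{X_t^\circ}\to0$. Moreover, by \eqref{eq:dynkin},
${(F(X^\circ_k,I_k))}_{k\in\N}$ is a martingale with bounded increments. Almost
surely, such a martingale either converges to a finite limit or oscillates between
$-\infty$ and $+\infty$. Thus $\liminf\norm{X^\circ_t}<\infty$.

The lemma also gives, for $z\in B$,
\[
e^{-\gamma t}\norm{\Pi_t\hat z}
\leq(1+3nK)\,|\ell_{X^\circ_t}(z)|\leq(1+3nK)^2\norm{X^\circ_t}.
\]
The points $0,e_1,\dots,e_n$ lie in $B$, and $\hat0,\hat e_1,\dots,\hat e_n$ form a
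basis of $\C^{n+1}$. Hence $\norm{\Phi_t}\leq C\norm{X^\circ_t}$. For every
$X_0\neq0$ we get $\liminf\norm{X_t}<\infty$ and
$\limsup t^{-1}\log\norm{X_t}\leq0$. The matching lower bound follows from
\eqref{eq:growth} and $J\geq0$. This proves the first case of
Theorem~\ref{thm:construction}.

\subsection{Unbounded products: blow-up}\label{sec:unbounded}

Suppose now that $\cS$ is unbounded. We first show that suitable switching brings a
zero of $\ell_\xi$ into the simplex.

\begin{lem}\label{lem:control}
For every $\xi\neq0$ there is a product $\Phi$ of matrices $e^{tA_s}$, with
$t\geq0$ and $s\in E$, such that $J(\Phi\xi,\sr)>0$.
\end{lem}

\begin{proof}
As $J$ is homogeneous of degree $0$, we may use the flows of $G_s^T$ in place of
those of $A_s$. The set
\[
H=\Bigl\{y\in\C^n:\ \sup_{S\in\cS}\norm{S^Ty}<\infty\Bigr\}
\]
is a complex subspace, and it is proper because $\cS$ is unbounded. We modify
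$\xi$ in three steps.

If $\xi_0=0$, then $v_k\cdot\xi'\neq0$ for some $k$. The flow of $G_a^T$, with
$k(a)=k$, changes $\xi_0$ into $(1-e^{-t})\,v_k\cdot\xi'$. So we may assume that
$\xi_0\neq0$.

If $\xi'\in H$, choose $k$ with $e_k\notin H$. The flow of $G_{\spp_k}^T$ keeps
$\xi_0$ and changes $\xi'$ into
\[
e^{-\omega t}\xi'+(1-e^{-\omega t})\,\varepsilon^2\xi_0e_k ,
\]
which is not in $H$ when $t>0$. So we may also assume that $\xi'\notin H$.

The flows of the $G_{\sm_j}^T$ keep $\xi_0$, and they can change $\xi'$ into
$S^T\xi'$, up to a factor of modulus one, for any $S\in\cS$. So we may assume that
$\norm{\xi'}/|\xi_0|$ is as large as we wish.

Then $z=-\xi_0\overline{\xi'}/\norm{\xi'}^2$ is a zero of $\ell_\xi$ in the
interior of $\Delta$, and $\xi'\cdot V_\sr(z)=-\xi'\cdot z=\xi_0\neq0$.
Lemma~\ref{lem:potential}(c) gives $J(\xi,\sr)>0$.
\end{proof}

For $T>0$ define
\[
\Psi_T(\xi,s)=\E_{\xi,s}\int_0^TJ(X_t,I_t)\,dt .
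\]
This function is nondecreasing in $T$ and homogeneous of degree $0$ in $\xi$. It is
continuous in $\xi$ by dominated convergence, since the law of $I$ does not depend
on $\xi$.

Fix $(\xi,s)$. Take the sequence of states and durations given by
Lemma~\ref{lem:control}, followed by the state $\sr$. Since the chain is
irreducible, we can insert intermediate states so as to obtain a possible path of
$I$ starting from $s$. Give the inserted states short holding times. By continuity,
$J(X_t,I_t)$ is then positive on some time interval, and this remains true when all
the holding times are slightly changed. These paths form an event of positive
probability, so $\Psi_T(\xi,s)>0$ for some $T$.

The open sets $\{\Psi_T>0\}$ increase with $T$ and cover the compact set
$\{\norm\xi=1\}\times E$. Hence there are $T$ and $c>0$ such that $\Psi_T\geq cT$
everywhere. The variables $\int_{kT}^{(k+1)T}J(X_t,I_t)\,dt$ are uniformly bounded,
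and their conditional expectations given the past at time $kT$ are at least $cT$.
The law of large numbers for bounded martingale differences gives
\[
\liminf_{t\to\infty}\frac1t\int_0^tJ(X_\tau,I_\tau)\,d\tau\geq c\qquad\text{a.s.}
\]
With \eqref{eq:growth}, this proves the second case of
Theorem~\ref{thm:construction}.

\subsection{The jump rates}\label{sec:rates}

We now prove Lemma~\ref{lem:key}. Write $b^a=b_0^{a_0}\cdots b_N^{a_N}$, and let
$\mathbf 1_k$ be the $k$-th unit multi-index. Recall that
\[
\int b^a=\frac{N!\,a_0!\cdots a_N!}{(N+|a|)!}.
\]
We have $\partial_{D_k}b_l=\delta_{kl}-b_l$ and $\dv D_k=-N$. Therefore, for every
multi-index $a$,
\begin{equation}\label{eq:monomial}
T_{D_k}b^a=a_k\,b^{a-\mathbf 1_k}-(|a|+N)\,b^a ,
\end{equation}
the first term being absent if $a_k=0$. For $a\in E_0$ we take the Dirichlet
density
\[
\rho_a=b^a\Big/\int b^a .
\]
In particular $\rho_0=1$. We define the rates out of the three kinds of states in
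turn. Rates that are not mentioned are zero.

\paragraph{The states of $E_0\setminus\{0\}$.}
Let $k=k(a)$. The field $\rho_aD_k$ has no flux: $\rho_a$ vanishes on the facet
$\{b_k=0\}$, and $D_k$ is tangent to the other facets. By \eqref{eq:monomial},
\[
\dv(\rho_aD_k)=(|a|+N)(\rho_{a-\mathbf 1_k}-\rho_a).
\]
So \eqref{eq:balance} holds with $q(a,a-\mathbf 1_k)=|a|+N$.

\paragraph{The states of $E_1$.}
Fix $s\in E_1$ and write $V=V_s$, $R=R_s$. Let $\mathcal K_r$ be the cone of
combinations, with nonnegative coefficients, of the monomials $b^a$ with
$|a|\leq r$. We claim that
\begin{equation}\label{eq:cone}
(\lambda+T_V)\,\mathcal K_r\subset\mathcal K_{r+1}
\qquad\text{whenever }\lambda\geq r+2+N .
\end{equation}
Indeed, set $p_k(z)=b_k(R(z,z))$. Then $\sum_kp_k=1$ and, by \eqref{eq:V},
$V=\sum_kp_kD_k$. Since $R$ is affine in each argument,
\[
p_k=\sum_{l,l'}b_k\bigl(R(v_l,v_{l'})\bigr)\,b_lb_{l'} ,
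\]
and these coefficients are nonnegative by \eqref{eq:eps}. Applying
\eqref{eq:monomial} to each monomial of $p_kb^a$ and summing over $k$, we obtain
\begin{equation}\label{eq:expand}
T_Vb^a+(|a|+2+N)\,b^a
=\sum_{k,l,l'}b_k\bigl(R(v_l,v_{l'})\bigr)\,(a+\mathbf 1_l+\mathbf 1_{l'})_k\;
b^{a+\mathbf 1_l+\mathbf 1_{l'}-\mathbf 1_k}.
\end{equation}
This proves \eqref{eq:cone}.

The field that we have to run is not $V$ but $\omega V$, which need not point into
$\Delta$. As $V$ is holomorphic, $\partial_V$ and $\partial_{\ii V}$ commute, and so
do their formal adjoints $-T_V$ and $-T_{\ii V}$. Moreover
$T_{\omega V}=\varepsilon T_V+T_{\ii V}$ and
$T_{\bar\omega V}=\varepsilon T_V-T_{\ii V}$. For every $\kappa$ this gives the
factorization
\begin{equation}\label{eq:factor}
(\kappa+T_{\omega V})(\kappa+T_{\bar\omega V})
=(\kappa+\varepsilon T_V)^2+T_V^2-\Lambda_V .
\end{equation}
Choose $\lambda=3N+5$ and $\kappa=\lambda(\varepsilon+\varepsilon^{-1})$. With
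$\Theta=\lambda+T_V$,
\[
(\kappa+\varepsilon T_V)^2+T_V^2
=\Bigl(\frac\lambda\varepsilon+\varepsilon\Theta\Bigr)^2+(\Theta-\lambda)^2
=(1+\varepsilon^2)\Theta^2+\lambda^2(1+\varepsilon^{-2}).
\]
Since $\varphi\in\mathcal K_{2N+2}$, two applications of \eqref{eq:cone} show that
\[
\sigma_s:=\kappa^{-2}\bigl((\kappa+\varepsilon T_V)^2+T_V^2\bigr)\varphi
\in\mathcal K_L .
\]
The polynomials $\varphi$ and $T_V\varphi$ vanish on $\partial\Delta$, so
$\int T_V\varphi=\int T_V^2\varphi=0$ and $\int\sigma_s=1$. Thus
\eqref{eq:expand} provides an explicit convex combination
\[
\sigma_s=\sum_{a\in E_0}\nu_s(a)\rho_a .
\]
We set
\[
\rho_s=\varphi+\kappa^{-1}T_{\bar\omega V}\varphi,\qquad q(s,a)=\kappa\,\nu_s(a).
\]
The polynomial $\rho_s$ may change sign. It has degree at most $2N+3$, has integral
$1$ and vanishes on $\partial\Delta$, so (i) holds. Applying \eqref{eq:factor} to
$\varphi/\kappa$ gives
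\[
\kappa\rho_s+\dv(\rho_sW_s)=\kappa\sigma_s-\kappa^{-1}\Lambda_V\varphi ,
\]
which is \eqref{eq:balance}.

\paragraph{The state $0$.}
Here $W_0=0$ and $\rho_0=1$. Expanding
$1=\frac1L\sum_{r=1}^L(b_0+\dots+b_N)^r$, we get
\[
1=\sum_{a\in E_0\setminus\{0\}}\alpha_a\rho_a\qquad\text{with all }\alpha_a>0 .
\]
The $\rho_a$ with $|a|=L$ form a basis of the polynomials of degree at most $L$.
So we can write $\sum_{s\in E_1}\rho_s=\sum_a\beta_a\rho_a$, with real coefficients
that vanish for $|a|<L$. Choose a rational $\theta>0$ such that
$\theta\beta_a<\alpha_a$ for all $a\neq0$, and set
\[
q(0,a)=\alpha_a-\theta\beta_a\quad(a\in E_0\setminus\{0\}),\qquad
q(0,s)=\theta\quad(s\in E_1).
\]
Then $\sum_{s\neq0}q(0,s)\rho_s=1$. Integrating gives $\sum_{s\neq0}q(0,s)=1$, and
\eqref{eq:balance} follows.

\paragraph{End of the proof.}
The chain can jump from $0$ to every other state. From $E_1$ it jumps into $E_0$,
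and from $E_0$ it descends to $0$. Hence it is irreducible.

It remains to check (iii). We have $g_s=0$, except for
$g_{\spp_k}(z)=\omega\varepsilon^2z_k$. Since $\varphi$ is symmetric in
$b_0,\dots,b_N$, we have $\int\varphi\,b_lb_{l'}=\vartheta_0+\vartheta_1\delta_{ll'}$,
with $\vartheta_1=\frac12\int\varphi\,(b_0-b_1)^2>0$. Using $z=\sum_lb_lv_l$ and
$\sum_lv_l=0$, we get
\[
\int\varphi\,z_k=0,\qquad
\int\varphi\,z_k^2=\vartheta_1\bigl(2^2+\ii^2+(2+\ii)^2\bigr)=\vartheta_1(6+4\ii).
\]
An integration by parts then gives
\[
\int\rho_{\spp_k}z_k
=-\frac{\bar\omega}\kappa\int\varphi\,(-z_k-\varepsilon^2z_k^2)
=\frac{\bar\omega\,\varepsilon^2}\kappa\,\vartheta_1(6+4\ii),
\qquad\text{so}\qquad
c_{\spp_k}=\frac{6\,\vartheta_1|\omega|^2\varepsilon^4}\kappa>0 .
\]
When the $M_j$ are rational, every step above is a finite computation with rational
numbers. This proves Lemma~\ref{lem:key} and completes the proof of
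Theorem~\ref{thm:construction}.

\section{Two examples: a phase transition and undecidability}\label{sec:examples}

Both examples are built from matrices $P_1,\dots,P_{m-1}$ by setting
\begin{equation}\label{eq:lift}
M_j(x,y)=(P_jy-x,0)\quad(j<m),\qquad M_m(x,y)=(0,x-y).
\end{equation}
Up to transposition, this is the passage from discrete to continuous time of
Shevchenko, Liu and Liu \cite[Section~3]{SLL}. We recall the argument, because we
need an explicit bound.

\begin{lem}\label{lem:lift}
The eigenvalues of the matrices \eqref{eq:lift} are $0$ and $-1$. If all the
products of the $P_j$, including the empty one, have $\ell^\infty$ operator norm at
most $K_0$, then $\norm S\leq K_0\sqrt n$ on $\cS$. If these products are
unbounded, so is $\cS$.
\end{lem}

\begin{proof}
The matrices are block triangular with diagonal blocks $0$ and $-\Id$. In the
bounded case, let $|x|_\sharp$ be the supremum of $\norm{Px}_\infty$ over all the
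products $P$. Each flow replaces $x$ by a convex combination of $x$ and $P_jy$, or
$y$ by a convex combination of $y$ and $x$. So it does not increase
$\max(|x|_\sharp,|y|_\sharp)$, and the bound follows from
$\norm x_\infty\leq|x|_\sharp\leq K_0\norm x_\infty$.

For the last claim, $e^{tM_m}e^{tM_j}$ converges to the map
$(x,y)\mapsto(P_jy,P_jy)$ as $t\to\infty$. So the closure of $\cS$ contains
$(x,y)\mapsto(Py,Py)$ for every nonempty product $P$.
\end{proof}

\subsection{Example \ref{ex:gain}}

Here there is a single matrix $P_1=(\mu)$. By Lemma~\ref{lem:lift},
Assumption~\ref{ass:input} holds with $K=2$, and $\cS$ is bounded exactly when
$\mu\leq1$.

We can choose the same $\varepsilon$ and $\theta$ for all $\mu\in[0,2]$. The
coefficients in \eqref{eq:expand} and the $\beta_a$ are then affine in $\mu$, so the
rates are polynomial in $\mu$. The chain is irreducible for each $\mu$, so $\pi$ and
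$\gamma$ are rational functions of $\mu$ without poles in $[0,2]$.
Theorem~\ref{thm:construction} gives the following phase transition.

\begin{cor}
There is a family of systems \eqref{eq:system} on $\R^6$, whose rates and modes
depend analytically on $\mu\in[0,2]$, such that $\chi=0$ for $\mu\leq1$ and
$\chi>0$ for $\mu>1$. For each $\mu$, the modes are Hurwitz and have no nontrivial
common invariant subspace.
\end{cor}

\subsection{Example \ref{ex:automaton}}

The matrix $P_5=7fp^T$ is the device of Blondel and Tsitsiklis \cite{BT}. A product
of $P_1,\dots,P_5$ is either stochastic or of the form
\[
P_{w_0}P_5P_{w_1}P_5\cdots P_5P_{w_k}
=7\,\Bigl(\prod_{l=1}^{k-1}7p^TP_{w_l}f\Bigr)\,(P_{w_0}f)\,(p^TP_{w_k}),
\]
where the $w_l$ are words in $\{1,\dots,4\}$. If no word is accepted, all these
products have $\ell^\infty$ operator norm at most $7$. If $w$ is accepted, then
$P_5P_w$ has the eigenvalue $7p^TP_wf>1$, and the products are unbounded. Since
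$7\sqrt{14}<27$, Lemma~\ref{lem:lift} shows that Assumption~\ref{ass:input} holds
with $K=27$, and that $\cS$ is bounded if and only if no word is accepted.

The undecidability of the emptiness problem for probabilistic automata goes back to
Nasu and Honda \cite{NH}. We use the following version, due to Rote.

\begin{thm}[{\cite[Theorem~1(a)]{Rote}}]\label{thm:rote}
No algorithm decides, given four rational stochastic $7\times7$ matrices, a rational
probability vector $p$ and a vector $f\in\{0,1\}^7$, whether $p^TP_wf>1/7$ for some
word $w$.
\end{thm}

Whether the empty word is allowed makes no difference here, since the question for
nonempty words is the disjunction of the four questions with initial vectors
$P_j^Tp$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an automaton, Theorem~\ref{thm:construction} with $n=14$, $m=6$ and $K=27$
computes a rational system on $\R^{30}$, with Hurwitz modes and a fixed state space.
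If some word is accepted, then $\chi>0$ and $\norm{X_t}\to\infty$ almost surely for
every $X_0\neq0$. Otherwise $\chi=0$ and, for every $X_0$, the probability that
$\norm{X_t}\to\infty$ is zero. An algorithm for any of the three properties would
contradict Theorem~\ref{thm:rote}.
\end{proof}

\begin{rem}
The chain has $\binom{89}{29}+21$ states, but there are at most $51$ distinct modes.
We have not tried to optimize these numbers. Adding the same multiple of $\Id$ to
all the modes shows that $\chi>\chi_0$ and $\chi=\chi_0$ are undecidable for
rational systems, for each rational $\chi_0$. In particular, no effective formula
expresses $\chi$ in a class of numbers where equality can be tested.
\end{rem}

There is also no effective lower bound on a positive exponent. The argument is the
one used for worst-case exponents in \cite[Section~5]{SLL}.

\begin{cor}
No algorithm associates to every rational system a rational $\eta>0$ such that
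$\chi\notin(0,\eta)$.
\end{cor}

\begin{proof}
Each term in \eqref{eq:chi} can be computed to any precision: after truncating the
number of jumps, it is a finite sum of integrals of explicit Lipschitz functions.
Suppose that $\eta$ could be computed for the system attached to an automaton.
Search in parallel for an accepted word and for a term of \eqref{eq:chi} smaller
than $\eta$. Exactly one of the two searches ends, which contradicts
Theorem~\ref{thm:rote}.
\end{proof}

\section{Applications to matrix products and invariant measures}
\label{sec:applications}

In this section the system is the one attached to an automaton. As in
\cite[Section~4]{BLMZ}, sampling the flow at jump times produces a product of random
matrices. Start the chain from the state $0$, let $0=\tau_0<\tau_1<\cdots$ be its
successive entrance times into that state, and set
\[
\Gamma_k=\Phi_{\tau_k}\Phi_{\tau_{k-1}}^{-1}.
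\]
By the strong Markov property, the $\Gamma_k$ are independent and identically
distributed in $\mathrm{GL}_{30}(\R)$. Their law is described by finitely many
rational numbers, although it does not have finite support.

\begin{prop}
The law of $\Gamma_1$ is strongly irreducible, and
$\E\bigl(\norm{\Gamma_1}^\delta+\norm{\Gamma_1^{-1}}^\delta\bigr)<\infty$ for some
$\delta>0$. It is undecidable whether the Lyapunov exponent
$\lim_kk^{-1}\log\norm{\Gamma_k\cdots\Gamma_1}$ is positive.
\end{prop}

\begin{proof}
We have $\norm{\Gamma_1^{\pm1}}\leq e^{C\tau_1}$, and $\tau_1$ has an exponential
tail. This gives the moment bound. Every state $s$ is visited by some excursion from
$0$. Letting the other holding times tend to zero, we see that the support of the
law contains $e^{tA_s}$ for all $t\geq0$. If a finite union of subspaces is invariant
under these matrices, then by continuity in $t$ each of its maximal subspaces is
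invariant. Strong irreducibility thus follows from Lemma~\ref{lem:irreducible}.
Finally, $\tau_k/k\to\E\tau_1\in(0,\infty)$, so the exponent of the product is
$\chi\,\E\tau_1$.
\end{proof}

If the growth is limited by a cubic term, blow-up turns into the existence of a
second stationary regime. Consider
\begin{equation}\label{eq:cubic}
\dot Y_t=A_{I_t}Y_t-\norm{Y_t}^2Y_t .
\end{equation}

\begin{prop}
Each of the vector fields in \eqref{eq:cubic} has the origin as a globally
exponentially stable equilibrium. It is undecidable whether $\delta_0\otimes\pi$ is
the only invariant probability measure of $(Y,I)$.
\end{prop}

\begin{proof}
Let $X$ solve \eqref{eq:system} with $X_0=Y_0$. For any switching signal,
differentiation shows that
\[
Y_t=\Bigl(1+2\int_0^t\norm{X_\tau}^2d\tau\Bigr)^{-1/2}X_t,\qquad
\int_0^t\norm{Y_\tau}^2d\tau
=\frac12\log\Bigl(1+2\int_0^t\norm{X_\tau}^2d\tau\Bigr).
\]
The first claim follows, since $\norm{Y_t}\leq\norm{X_t}$ and the modes are Hurwitz.

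If no word is accepted, then $t^{-1}\int_0^t\norm{Y_\tau}^2d\tau\to0$ almost surely
from every starting point. So $\min(\norm y^2,1)$ has mean zero under every invariant
probability measure, and this measure is $\delta_0\otimes\pi$.

If some word is accepted and $Y_0\neq0$, then
$\liminf t^{-1}\int_0^t\norm{Y_\tau}^2d\tau\geq c>0$ almost surely. The process
$(Y,I)$ is Feller, and the cubic term keeps it in a deterministic compact set. Any
limit point of its mean occupation measures is therefore invariant. By Fatou's lemma,
the mean of $\norm y^2$ under such a measure is at least $c$, so it differs from
$\delta_0\otimes\pi$. We conclude with Theorem~\ref{thm:rote}.
\end{proof}

\end{document}
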